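\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Hel}{\mathsf H}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}

\title{The privacy cost of dependence:\\
a cumulant formula for locally private inference beyond Gaussian data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two laws of weakly dependent data can be distinguished under local differential privacy (LDP). The laws have summable cumulants. The state spaces are arbitrary, and no Gaussian, Markov or stationarity assumption is made. In the high-privacy regime, a non-interactive \(\alpha\)-LDP mechanism can separate \(P\) from \(Q\) if and only if
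\[
\sup_{|g_i|\le1}\ \sum_{T}\alpha^{2|T|}\bigl(\kappa^P_T(g)-\kappa^Q_T(g)\bigr)^2
\]
is large, up to a universal factor in \(\alpha\). Here \(\kappa_T(g)\) is the joint cumulant of \((g_i(X_i))_{i\in T}\). The known costs \(\alpha^2\) for independent data and \(\alpha^4\) for Gaussian time series are the first two terms of this formula. A companion inequality covers all fully interactive protocols.

We draw three main consequences. (i) For uniformly ergodic Markov chains, the complexity of testing and the minimax risk of linear functionals are governed by the cut norm of the law of consecutive pairs. (ii) We obtain sharp rates for spectral density estimation with unknown, heavy-tailed noise. For filters of Sobolev smoothness \(s\), the Gaussian rate holds without logarithmic loss when more than \(4s+2\) moments exist, and fails with fewer. (iii) Unlike in the i.i.d.\ case, interaction can reduce the sample complexity of a simple test, from \(\alpha^{-8}\) to \(\alpha^{-4}\).
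\end{abstract}

\noindent\textbf{Keywords:} local differential privacy; dependent data; cumulants; Markov chains; spectral density estimation; minimax rates.

\section{Introduction}

\textit{Privacy motivation.}
Readings of a household meter, successive locations of a traveller, and answers from socially connected respondents are sensitive and dependent. Often the dependence is the very thing one wants to learn. In the local model of differential privacy, every record is randomized by its holder, so the dependence must be inferred from separately randomized pieces.

\smallskip
\textit{Inference for dependent data.}
For i.i.d.\ samples, the effect of this constraint is summarized by one quantity. At privacy level \(\alpha\le1\), two marginal laws can be told apart exactly when \(N\alpha^2\|P_1-Q_1\|_1^2\) is large~\cite{DJW,KOV}, and interaction does not change this~\cite{JMNR}. Much of locally private minimax theory rests on this fact~\cite{DJW,RS}. Kairouz, Oh and Viswanath~\cite{KOV} raised the corresponding testing problem for correlated data. Issartel and Roueff~\cite{IR} asked more broadly how local privacy affects inference on dependence, and solved a benchmark case, the spectral density of a Gaussian series. In this paper we identify the quantity that replaces \(N\alpha^2\|P_1-Q_1\|_1^2\) for general weakly dependent data.

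\paragraph{Weakly dependent data.}
Let \(X=(X_1,\dots,X_N)\) have law \(P\) on a product of standard Borel spaces. Let \(\mathcal G\) be the set of tuples \(g=(g_1,\dots,g_N)\) of measurable functions with values in \([-1,1]\). For nonempty \(T\subseteq[N]\), the joint cumulants \(\kappa^P_T(g)\) are defined recursively by
\[
\E_P\prod_{i\in T}g_i(X_i)=\sum_{\mathcal P}\prod_{B\in\mathcal P}\kappa_B^P(g),
\]
where \(\mathcal P\) ranges over the partitions of \(T\). For \(L\ge1\), we write \(P\in\W(L)\) if
\begin{equation}\label{eq:W}
\sum_{T\ni i,\ |T|=k}|\kappa_T^P(g)|\le L^k
\qquad\text{for all } g\in\mathcal G,\ i\in[N],\ k\ge1.
\end{equation}
A process belongs to \(\W(L)\) if this holds for every \(N\). This is a cumulant summability condition in the tradition of Brillinger and Statulevi\v cius~\cite{Bri,SS}. It involves only bounded functions, so it does not restrict the tails, and it does not refer to an ordering of the indices. We verify it below for uniformly ergodic Markov chains, nondegenerate short-memory Gaussian vectors, \(1\)-dependent sequences and a family of sparse network models.

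\paragraph{Local differential privacy (LDP).}
A Markov kernel \(K_i\) is \(\alpha\)-LDP if \(K_i(A\mid x)\le e^\alpha K_i(A\mid x')\) for all \(A,x,x'\). Output spaces are standard Borel. The class \(\M_\alpha\) of \emph{non-interactive} mechanisms consists of the products \(K=K_1\otimes\dots\otimes K_N\) of such kernels. We write \(KP\) for the law of the output when \(X\sim P\).

The class \(\I_\alpha\supseteq\M_\alpha\) of \emph{interactive} mechanisms consists of all Markov kernels of the form
\begin{equation}\label{eq:I}
K(dz\mid x)=\prod_{i=1}^Nq_i(z,x_i)\,\mu(dz),
\qquad 0<q_i(z,x_i)\le e^\alpha q_i(z,x_i')\quad\text{for all }z,x_i,x_i',
\end{equation}
with jointly measurable \(q_i\). It contains the sequentially interactive mechanisms. It also contains the fully interactive protocols of~\cite{DR,JMNR}, in which holders speak repeatedly, in an adaptive order and with public randomness, and only the whole transcript has to be \(\alpha\)-private. The form~\eqref{eq:I} is the standard factorization obtained by grouping the conditional densities of the messages by speaker.

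\paragraph{Testing risk.}
Let \(\mathcal T_\alpha(P,Q)\) be the infimum, over \(K\in\M_\alpha\) and over tests of \(KP\) against \(KQ\), of the sum of the two error probabilities. For two processes, the \emph{sample complexity} is the least \(N\) for which this sum can be made at most \(1/3\). We write \(\|\cdot\|_1\) for the total variation norm and \(\Hel^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2\). Recall that \(\frac12\|P-Q\|_1\le\Hel(P,Q)\le\KL(P\|Q)^{1/2}\).

\paragraph{Benchmarks and contributions.}
\textit{Gaussian series.}
Private spectral density estimation was introduced by Kroll~\cite{Kroll} and pursued in~\cite{BKK}. For Gaussian series with Sobolev smoothness \(s\), the non-interactive minimax rate is \((N\alpha^4)^{-2s/(2s+1)}\)~\cite{IR}. Issartel, Ly and Roueff~\cite{ILR} proved that sequential interaction leaves it unchanged. Both lower bounds reduce the problem to processes that are dependent at a single lag, and the matching estimator uses the Gaussian arcsine identity.

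\smallskip
\textit{Open questions.}
Three questions raised in~\cite{IR} lie outside these methods. Are the logarithmic losses of~\cite{Kroll} necessary when the noise law is unknown? What are the rates under heavy tails or mixing conditions? How can one perturb many lags at once, as a pointwise lower bound requires?

\smallskip
\textit{Contributions.}
Our main result, Theorem~\ref{thm:main}, bounds the testing risk from both sides by one explicit quantity, for every pair of laws in \(\W(L)\). Theorem~\ref{thm:int} is a KL bound in terms of the same cumulants that holds under full interaction. From these we derive a characterization of private testing and linear functional estimation for Markov chains (Theorem~\ref{thm:markov}). We then address the three questions above (Theorem~\ref{thm:spec} and Corollary~\ref{cor:point}).

\paragraph{Further related literature.}
\textit{Closest works.}
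Amorino and Gloter~\cite{AG} study independent copies of a vector whose components are privatized separately. Their KL bound already gives weight \(\alpha^{|T|}\) to a set \(T\) of components. It sums total variation distances over all marginals, and is suited to a fixed dimension rather than to one long trajectory. The comparison with erasure channels of Polyanskiy and Wu~\cite{PW} bounds the output divergence of any product channel by that of a random subsample. Both bounds are one-sided, and both are loose by an unbounded factor in the example of Section~\ref{sec:markov}.

\smallskip
\textit{Borrowed tools.}
Lemma~\ref{lem:polymer} is the Gruber--Kunz criterion~\cite{GK}, stated in a Banach algebra. Our test uses Wick, or multivariate Appell, polynomials~\cite{GS}. For independent data, the near-optimality of one-bit messages is known~\cite{KOV,BS}. The removal of a shared latent component in Lemma~\ref{lem:lag} follows~\cite{IR}.

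\paragraph{Organization of the paper.}
Section~\ref{sec:main} states the general results, and Section~\ref{sec:related} their applications and some open problems. Section~\ref{sec:tools} develops the tools. The impossibility results are proved in Section~\ref{sec:lower}, and the matching test is analyzed in Section~\ref{sec:upper}. The applications are proved in the appendices.

\section{Optimal testing for weakly dependent data}\label{sec:main}

\subsection{The cumulant formula}

For \(\alpha>0\), define
\[
D_\alpha^2=D_\alpha^2(P,Q):=\sup_{g\in\mathcal G}\ \sum_{\emptyset\ne T\subseteq[N]}\alpha^{2|T|}\bigl(\kappa_T^P(g)-\kappa_T^Q(g)\bigr)^2 .
\]

\begin{theorem}\label{thm:main}
Let \(N\ge1\), \(P,Q\in\W(L)\) and \(0<\alpha\le1/(30L)\). Then
\[
\frac{D_{\alpha/12}^2}{32+D_{\alpha/12}^2}\ \le\ \sup_{K\in\M_\alpha}\Hel^2(KP,KQ)\ \le\ \frac14D_{5\alpha}^2,
\qquad\text{and}\qquad
1-\frac12D_{5\alpha}\ \le\ \mathcal T_\alpha(P,Q)\ \le\ \frac{64}{D^2_{\alpha/12}}.
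\]
\end{theorem}

To read the theorem, let \(\alpha^*\) solve \(D_{\alpha^*}=1\), and note that \(D_\alpha/\alpha\) is nondecreasing in \(\alpha\). Within the stated range, the testing risk is at least \(1/2\) for \(\alpha\le\alpha^*/5\) and at most \(1/4\) for \(\alpha\ge192\alpha^*\). The privacy level at which \(P\) and \(Q\) become distinguishable is thus determined up to a universal factor. The constant \(L\) enters only through the range of \(\alpha\).

For i.i.d.\ data only singletons contribute, and \(D_\alpha^2=N\alpha^2\|P_1-Q_1\|_1^2\). In general, a discrepancy involving \(k\) holders is discounted by \(\alpha^{2k}\). It is visible only through products of bounded functions of single records. Moreover, holder \(i\) must use the same function \(g_i\) for all the sets containing \(i\), which is why the supremum is outside the sum.

\paragraph{Proof strategy for Theorem~\ref{thm:main}.}
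A symmetrization shows that each holder may as well release one randomized bit. This leaves two laws on \(\{-1,1\}^N\) with small cumulants. We join them by a path along which the \emph{cumulants} vary linearly. Privacy makes the cumulants so small that this path consists of probability measures, and its Fisher information can be bounded by a weighted sum of squared cumulant differences. In the other direction, we use these differences as the coefficients of a Wick polynomial in the released bits, and show that its mean shift dominates its fluctuations.

\subsection{Interactive mechanisms}

Define
\[
d_\alpha=d_\alpha(P,Q):=\sup_{g\in\mathcal G}\ \max_{i\in[N]}\ \sum_{T\ni i}\alpha^{|T|}\bigl|\kappa_T^P(g)-\kappa_T^Q(g)\bigr| .
\]

\begin{theorem}\label{thm:int}
Under the assumptions of Theorem~\ref{thm:main},
\[
\sup_{K\in\I_\alpha}\KL(KP\|KQ)\le3N\,d_{3\alpha}^2 .
\]
\end{theorem}

For a fixed pair of processes, the two theorems give the same power of \(\alpha\).

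\begin{corollary}\label{cor:exp}
Let \(P\ne Q\) be stationary processes in \(\W(L)\). Let \(k\) be the smallest size of a set of times on which their marginals differ. As \(\alpha\to0\), the sample complexity is of order \(\alpha^{-2k}\), with or without interaction. The constants depend on \(P\) and \(Q\).
\end{corollary}

\begin{proof}
Cumulants of order less than \(k\) agree, so \(d_{3\alpha}\le2\sum_{j\ge k}(3\alpha L)^j\le4(3\alpha L)^k\). On some set \(T\) of size \(k\), some \(g\) has different product moments under \(P\) and \(Q\), and hence different cumulants. Repeating \(g\) on disjoint translates of \(T\) gives \(D^2_{\alpha/12}\gtrsim N\alpha^{2k}\) for large \(N\).
\end{proof}

Uniformly over pairs, however, the formula of Theorem~\ref{thm:main} does not extend to interactive mechanisms. A holder who has seen earlier messages can collect evidence from many lags in one bit.

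\begin{proposition}\label{prop:sep}
For every \(\alpha\le1/30\), there are finite-valued stationary processes \(P,Q\in\W(1)\) whose sample complexity is at most \(C\alpha^{-4}\) with sequential interaction, and at least \(c\alpha^{-8}\) without interaction. The constants \(c,C>0\) are universal.
\end{proposition}

No such gap exists for simple tests on i.i.d.\ data~\cite{JMNR}, or for the Gaussian problems of~\cite{ILR}. The proof is in Appendix~\ref{app:link}.

\section{Related problems and open questions}\label{sec:related}

\subsection{Markov chains and the cut norm}\label{sec:markov}

A stationary Markov chain on a standard Borel space is determined by the law \(J\) of \((X_1,X_2)\). Write \(\pi\) for its marginal and \(P_J\) for the law of \((X_1,\dots,X_N)\). Fix \(C_0\ge1\) and \(\rho\in(0,1)\). Let \(\mathcal E\) be the set of \(J\) whose transition kernel \(M\) satisfies
\[
\sup_x\|M^h(x,\cdot)-\pi\|_1\le C_0\rho^h,\qquad h\ge1,
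\]
and whose time-reversed kernel satisfies the same bound. Define the cut norm and the \emph{private norm} by
\[
\|J-J'\|_\square:=\sup_{|f_1|,|f_2|\le1}\int f_1(x)f_2(y)\,d(J-J'),
\qquad
\|J-J'\|_\alpha:=\alpha\|\pi-\pi'\|_1+\alpha^2\|J-J'\|_\square .
\]

\begin{theorem}\label{thm:markov}
There is \(\alpha_0>0\) such that the following holds for all \(\alpha\le\alpha_0\) and \(N\ge2\). All constants, including \(\alpha_0\), depend only on \((C_0,\rho)\).
\begin{enumerate}
\item[(i)] For all \(J,J'\in\mathcal E\), and with the supremum over either \(\M_\alpha\) or \(\I_\alpha\),
\[
\sup_K\Hel^2(KP_J,KP_{J'})\asymp1\wedge N\|J-J'\|_\alpha^2 .
\]
In both classes, the sample complexity is of order \(\|J-J'\|_\alpha^{-2}\).
\item[(ii)] Let \(\mathcal C\subseteq\mathcal E\) be convex and totally bounded in cut norm, and let \(\theta:\mathcal C\to\mathbb R\) be affine and bounded. Then
\[
\inf_{K\in\I_\alpha}\inf_{\hat\theta}\sup_{J\in\mathcal C}\E\bigl(\hat\theta-\theta(J)\bigr)^2
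\asymp\sup\bigl\{|\theta(J)-\theta(J')|^2:\ J,J'\in\mathcal C,\ \|J-J'\|_\alpha\le N^{-1/2}\bigr\}.
\]
The rate is attained without interaction, using a public random seed.
\end{enumerate}
\end{theorem}

Part (ii) is a counterpart for dependent data of the modulus-of-continuity theorems of Donoho and Liu~\cite{DL} and Rohde and Steinberger~\cite{RS}. The proof is in Appendix~\ref{app:markov}.

The cut norm shows that, beyond Gaussian models, the privacy cost is more than a reduction of the sample size. Let \(q\) be an odd prime and \(\chi\) the Legendre symbol. On \((\mathbb Z/q\mathbb Z)^2\), compare \(J(x,y)=q^{-2}(1+\frac12\chi(y-x))\) with the uniform law \(J'\). Both lie in \(\mathcal E\) with \((C_0,\rho)=(2,\frac12)\). Since \(\|J-J'\|_1\ge1/3\), a bounded number of raw observations separates them. But the matrix \((\chi(y-x))\) has operator norm \(\sqrt q\), so \(\|J-J'\|_\square\le q^{-1/2}/2\). Every private protocol therefore needs at least a constant times \(q\alpha^{-4}\) observations.

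\subsection{Spectral density estimation beyond Gaussian time series}

For a centered stationary real process with autocovariance \(\gamma\), let \(f(\lambda)=(2\pi)^{-1}\sum_h\gamma(h)e^{-ih\lambda}\). Fix \(s>1/2\), and set \(\|a\|_{(s)}^2=\sum_{j\in\mathbb Z}(1+|j|)^{2s}a_j^2\). We consider two classes of such processes.

The class \(\mathcal S(s,p)\), for \(p>2\), is defined through Wu's physical dependence measure~\cite{Wu}. Let \(X_t=F((\xi_{t+j})_{j\in\mathbb Z})\), where the \(\xi_j\) are i.i.d.\ in an arbitrary space. Write \(U^{(j)}\) for a function \(U\) of \(\xi\) after \(\xi_j\) has been replaced by an independent copy. We require
\[
\|\delta\|_{(s)}\le1,\qquad\text{where }\delta_j:=\|X_0-X_0^{(j)}\|_{L^p}.
\]
This class contains every linear process \(\sum_ja_j\xi_{t-j}\) with centered noise and \(2\|a\|_{(s)}\|\xi_0\|_{L^p}\le1\).

The class \(\mathcal B(s,L)\) consists of the processes in \(\W(L)\) with \(\E e^{X_0^2}\le2\) and \(\|\gamma\|_{(s)}\le1\). Here only the covariances have to decay at the Sobolev rate.

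Let \(\mathcal R\) denote the minimax risk for the loss \(\|\hat f-f\|^2_{L^2}\), optimized over mechanisms and estimators.

\begin{theorem}\label{thm:spec}
Let \(\alpha\le1\) and \(n:=N\alpha^4\ge1\). Whether mechanisms range over \(\M_\alpha\) or over \(\I_\alpha\),
\begin{align*}
\text{\rm(i)}\quad&\mathcal R\bigl(\mathcal S(s,p)\bigr)\asymp
\begin{cases}n^{-2s/(2s+1)}&\text{if }p>4s+2,\\ n^{-(p-2)/p}&\text{if }2<p<4s+2,\end{cases}\\
\text{\rm(ii)}\quad&\mathcal R\bigl(\mathcal B(s,L)\bigr)\asymp\Bigl(\frac{\log^2(en)}{n}\Bigr)^{2s/(2s+1)}.
\end{align*}
The constants depend only on \((s,p)\) and \((s,L)\), respectively.
\end{theorem}

Thus ignorance of the noise law costs nothing for linear processes with a Sobolev filter and enough moments. Under a general mixing condition, by contrast, a squared logarithm is unavoidable for sub-Gaussian data. The exponent \((p-2)/p\) also arises for the covariance of i.i.d.\ pairs~\cite{AG}. For \(\alpha\le1/90\), our lower bounds in (i) use only linear processes.

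\paragraph{Construction of the estimator.}
One mechanism serves for all \(s\), \(p\) and \(L\). Let \(\psi_\tau(x)=\sgn(x)\min\{|x|,(2\tau-|x|)_+\}\). Put \(e_0=\psi_1\) and \(e_l=2^{-l}(\psi_{2^l}-\psi_{2^{l-1}})\) for \(l\ge1\). These are odd hat functions with \(\sum_l|e_l|\le1\). Hence, with independent standard Laplace variables \(W_{t,l}\), the release
\[
Z_{t,l}=e_l(X_t)+\frac2\alpha W_{t,l},\qquad l\ge0,
\]
is \(\alpha\)-LDP. For \(\tau=2^k\), the statistician forms \(Y_t=\sum_{l\le k}2^lZ_{t,l}=\psi_\tau(X_t)+R_t\), where the noise \(R_t\) has a known law. Let \(\bar Y\) be the sample mean of the \(Y_t\), projected onto \([-\tau,\tau]\), and set
\begin{equation}\label{eq:est}
\hat\gamma_\tau(h)=\frac1{N-h}\sum_{t=1}^{N-h}Y_tY_{t+h}-\bar Y^2-\mathbf 1_{\{h=0\}}\E R_1^2,
\qquad
\hat f(\lambda)=\frac1{2\pi}\sum_{|h|<H}\hat\gamma_{\tau_{|h|}}(|h|)e^{-ih\lambda}.
\end{equation}
In case (i), the level \(\tau_h\) decreases with the lag and is of constant order near the cutoff \(H\). This removes the logarithm. The tuning and the proof are in Appendix~\ref{app:spec}.

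\subsection{Gaussian data and pointwise estimation}

For Gaussian vectors, the cumulant formula reduces to a Frobenius norm.

\begin{proposition}\label{prop:gauss}
Let \(P=\mathcal N(0,\Sigma)\) and \(Q=\mathcal N(0,\Sigma')\). Suppose that both matrices have unit diagonal, eigenvalues at least \(a>0\), and absolute row sums at most \(b\). Then \(P,Q\in\W(L)\) with \(L=12b/a\). For \(\alpha\le1/(2L)\), we have \(D_\alpha\asymp\alpha^2\|\Sigma-\Sigma'\|_F\), with constants depending only on \((a,b)\).
\end{proposition}

Any number of lags may now be perturbed at once. This gives the pointwise lower bound left open in~\cite{IR}, at the rate conjectured there. It matches the non-interactive upper bound of~\cite{BKK} up to logarithmic factors.

\begin{corollary}\label{cor:point}
Consider unit-variance stationary Gaussian processes with \(\sum_{h\ne0}|h|^{2s}\gamma(h)^2\le C_1^2\). Let \(\alpha\) be below a universal constant, with \(N\alpha^4\ge1\). At every frequency \(\lambda_0\), the minimax quadratic risk for \(f(\lambda_0)\) over \(\M_\alpha\) is at least \(c_{C_1,s}(N\alpha^4)^{-(2s-1)/(2s)}\).
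\end{corollary}

Both statements are proved in Appendix~\ref{app:gauss}.

\subsection{Open questions}

\paragraph{Interactive privacy.}
We do not have a two-sided formula for interactive mechanisms on all of \(\W(L)\). By Proposition~\ref{prop:sep}, it would have to differ from \(D_\alpha\).

\paragraph{Strong dependence.}
Theorem~\ref{thm:main} requires \(\alpha L\) to be small. It does not cover long memory, or slowly mixing chains at a moderate privacy level.

\paragraph{Remaining spectral cases.}
At \(p=4s+2\), our bounds differ by a logarithmic factor. We also do not know the exact logarithmic factor for linear processes whose spectral density is smoother than their filter.

\section{Main technical tools}\label{sec:tools}

\subsection{Partition functions}

Let \(v=(v_T)\) be indexed by the nonempty subsets of \([N]\), with values in a commutative Banach algebra whose unit has norm one. For \(\Lambda\subseteq[N]\), define
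\[
\Xi_\Lambda(v):=\sum_{\{T_1,\dots,T_m\}}v_{T_1}\cdots v_{T_m}.
\]
The sum is over all collections of pairwise disjoint nonempty subsets of \(\Lambda\), and the empty collection contributes \(1\). We write \(\Xi=\Xi_{[N]}\). By the definition of cumulants, for bounded functions \(h_i\),
\begin{equation}\label{eq:tilt}
\E_P\prod_{i=1}^N\bigl(1+h_i(X_i)\bigr)=\Xi\bigl(\kappa^P(h)\bigr).
\end{equation}

\begin{lemma}\label{lem:polymer}
Let \(r>1\), and suppose that \(\sum_{T\ni i}r^{|T|}\|v_T\|\le r-1\) for every \(i\). Then every \(\Xi_\Lambda\) is invertible. For \(i\in\Lambda\) and \(A\subseteq\Lambda\),
\[
\|\Xi_\Lambda/\Xi_{\Lambda\setminus\{i\}}-1\|\le1-1/r,
\qquad
\|\Xi_{\Lambda\setminus A}/\Xi_\Lambda\|\le r^{|A|}.
\]
In particular, \(\Xi_\Lambda>0\) when the \(v_T\) are real numbers.
\end{lemma}

\begin{proof}
We use induction on \(|\Lambda|\). Isolating the set that contains \(i\) gives
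\(\Xi_\Lambda=\Xi_{\Lambda\setminus\{i\}}+\sum_{i\in T\subseteq\Lambda}v_T\Xi_{\Lambda\setminus T}\).
By the induction hypothesis, \(\|\Xi_{\Lambda\setminus T}/\Xi_{\Lambda\setminus\{i\}}\|\le r^{|T|-1}\), which gives the first bound. By the Neumann series, \(\Xi_\Lambda/\Xi_{\Lambda\setminus\{i\}}\) has an inverse of norm at most \(r\). The second bound follows by removing the elements of \(A\) one at a time.
\end{proof}

We shall use the algebra \(\mathcal A\) of complex polynomials in \(t_1,\dots,t_N\) modulo the relations \(t_i^2=0\). Its norm is \(\|\sum_Ta_Tt_T\|=\sum_T|a_T|\), where \(t_T=\prod_{i\in T}t_i\).

\subsection{Laws on the cube with small cumulants}

For a real family \(v\), let \(m_v(T)=\sum_{\mathcal P}\prod_{B\in\mathcal P}v_B\), summed over the partitions of \(T\), with \(m_v(\emptyset)=1\). Expanding products gives
\begin{equation}\label{eq:conv}
m_{v+v'}(T)=\sum_{A\subseteq T}m_v(A)\,m_{v'}(T\setminus A).
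\end{equation}
For \(i\in T\), we also have \(m_v(T)=\sum_{i\in B\subseteq T}v_B\,m_v(T\setminus B)\). Suppose that \(\sum_{B\ni i}|v_B|\le1\) for all \(i\), and put \(s_v(T)=\sum_{\emptyset\ne B\subseteq T}|v_B|\). For \(T\neq\emptyset\), this recursion gives successively
\begin{equation}\label{eq:mom}
|m_v(T)|\le1,\qquad|m_v(T)|\le s_v(T),\qquad|m_v(T)-v_T|\le s_v(T)^2 .
\end{equation}

Call a real family \(w\) \emph{small} if \(\sum_{T\ni i}4^{|T|}|w_T|\le1/2\) for all \(i\). For \(\sigma\in\{-1,1\}^N\), write \(\sigma_T=\prod_{i\in T}\sigma_i\) and \(w\sigma=(w_T\sigma_T)_T\). For small \(w\), Lemma~\ref{lem:polymer} shows that
\[
P_w(\sigma):=2^{-N}\,\Xi(w\sigma)=2^{-N}\sum_Tm_w(T)\sigma_T
\]
is positive. It is therefore a probability measure, and its moments are \(\E_w\sigma_T=m_w(T)\).

\subsection{Reduction to one bit per holder}

For \(\beta\in(0,1]\) and \(g\in\mathcal G\), let \(K^{\beta,g}\) be the mechanism that releases conditionally independent signs \(\sigma_i\) with means \(\beta g_i(X_i)\). It is \(3\beta\)-LDP for \(\beta\le1/3\). If \(P\in\W(L)\) and \(\beta\le1/(12L)\), then
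\begin{equation}\label{eq:bit}
K^{\beta,g}P=P_w,\qquad\text{where }w_T=\beta^{|T|}\kappa^P_T(g)\text{ is a small family.}
\end{equation}
Indeed, the two laws have the same moments, and \(\sum_{k\ge1}(4\beta L)^k\le1/2\).

\begin{lemma}\label{lem:bit}
Let \(P,Q\) be arbitrary, \(K\in\M_\alpha\), and \(2(e^\alpha-1)\le\beta\le1\). Then
\[
\Hel(KP,KQ)\le\sup_{g\in\mathcal G}\Hel(K^{\beta,g}P,K^{\beta,g}Q).
\]
\end{lemma}

\begin{proof}
For \(h\in\mathcal G\), let \(a(h)=\E_P\prod_i(1+h_i(X_i))\), and define \(b(h)\) likewise under \(Q\). Put \(\Phi=(\sqrt a-\sqrt b)^2\). This is a convex function of \((a,b)\), and \((a,b)\) is affine in each \(h_i\).

Fix a point \(x^0\), and let \(\mu_i=K_i(\cdot\mid x_i^0)\). The kernel \(K_i\) has a jointly measurable density \(1+G_i(z,x)\) with respect to \(\mu_i\), with \(|G_i|\le e^\alpha-1\). Draw \(z_i\sim\mu_i\) independently. The random functions \(G_i=G_i(z_i,\cdot)\) have mean zero at every point, and \(\Hel^2(KP,KQ)=\E\Phi(G_1,\dots,G_N)\).

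Freeze all arguments but the \(i\)-th, and let \(G_i'\) be an independent copy of \(G_i\). Jensen's inequality gives
\[
\E\Phi(G_i)\le\E\Phi(G_i-G_i')\le\tfrac12\E\Phi(2G_i)+\tfrac12\E\Phi(-2G_i).
\]
Doing this for each \(i\) in turn yields \(\Hel^2(KP,KQ)\le\E\Phi(2\sigma_1G_1,\dots,2\sigma_NG_N)\), with independent uniform signs \(\sigma_i\). For fixed \(z\), the average over the signs equals \(\Hel^2(K^{\beta,g}P,K^{\beta,g}Q)\) with \(g_i=2G_i/\beta\).
\end{proof}

\subsection{Variance of Wick polynomials}

For small \(w\), define \(W_T^w(\sigma)=\sum_{A\subseteq T}m_{-w}(T\setminus A)\,\sigma_A\). By~\eqref{eq:mom}, \(|W^w_T|\le2^{|T|}\). If \(w'\) is also small, then~\eqref{eq:conv} gives
\begin{equation}\label{eq:wick}
\E_{w'}W_T^w=m_{w'-w}(T),
\qquad
W_T^w=\sum_{A\subseteq T}m_{w'-w}(T\setminus A)\,W_A^{w'}.
\end{equation}
These polynomials are not orthogonal, but the following bound is enough.

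\begin{lemma}\label{lem:wick}
For small \(w\) and real \(a_T\), we have \(\Var_w\bigl(\sum_Ta_TW_T^w\bigr)\le\sum_{T\ne\emptyset}12^{|T|}a_T^2\).
\end{lemma}

\begin{proof}
We have \(W^w_\emptyset=1\) and \(2|a_Ta_{T'}|\le a_T^2+a_{T'}^2\). It therefore suffices to show that \(\sum_{T'}|\E_wW^w_TW^w_{T'}|\le12^{|T|}\) for each \(T\).

We work in \(\mathcal A\). Let \(\Xi\) be the partition function of the family \((w_At_A)\), so that \(\Xi=\sum_Am_w(A)t_A\). By~\eqref{eq:conv}, its inverse is \(\sum_Am_{-w}(A)t_A\). Hence
\[
\sum_{T'}W^w_{T'}(\sigma)\,t_{T'}=\Xi^{-1}\prod_i(1+\sigma_it_i).
\]
For \(y\in\{-1,1\}^T\), the indicator that \(\sigma\) agrees with \(y\) on \(T\) is \(2^{-|T|}\prod_{i\in T}(1+\sigma_iy_i)\). Moreover,
\[
\E_w\prod_{i\in T}(1+\sigma_iy_i)\prod_{i\notin T}(1+\sigma_it_i)=\Xi^y,
\]
where \(\Xi^y\) is the partition function of the family \((w_Ay_{A\cap T}t_{A\setminus T})\). Summing over \(y\) gives
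\[
\sum_{T'}\E_w[W^w_TW^w_{T'}]\,t_{T'}
=2^{-|T|}\sum_yW^w_T(y)\prod_{i\in T}(1+y_it_i)\,\frac{\Xi^y}{\Xi}.
\]
Both families satisfy Lemma~\ref{lem:polymer} with \(r=2\), and they coincide on subsets of \(T^c\). Thus \(\|\Xi^y/\Xi_{T^c}\|\le(3/2)^{|T|}\) and \(\|\Xi_{T^c}/\Xi\|\le2^{|T|}\). The norm of the last display is therefore at most \(2^{|T|}\cdot2^{|T|}\cdot3^{|T|}\).
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

We first prove the impossibility statements, that is, the lower bounds on the testing risk.

\subsection{Non-interactive mechanisms: first half of Theorem~\ref{thm:main}}

Let \(w,w'\) be small, and put \(\Delta=w'-w\). We show that
\begin{equation}\label{eq:cube}
\Hel^2(P_w,P_{w'})\le\frac14\sum_T4^{|T|}\Delta_T^2 .
\end{equation}

\noindent\textit{Step 1: A path of laws.}
For \(u\in[0,1]\), the family \(v=w+u\Delta\) is small. The score of the path \(u\mapsto P_v\) is
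\[
\partial_u\log P_v(\sigma)=\sum_T\Delta_T\phi_T(\sigma),
\qquad
\phi_T(\sigma):=\sigma_T\,\frac{\Xi_{T^c}(v\sigma)}{\Xi(v\sigma)}.
\]
Let \(I_u\) be its second moment under \(P_v\). The Euclidean norm of \(\partial_u\sqrt{P_v}\) is \(\sqrt{I_u}/2\), so \(\Hel^2(P_w,P_{w'})\le\frac14\sup_uI_u\).

\medskip
\noindent\textit{Step 2: Size of the scores.}
Give functions \(F=\sum_A\hat F(A)\sigma_A\) on the cube the norm \(\|F\|=\sum_A2^{|A|}|\hat F(A)|\). It is submultiplicative, because \(\sigma_A\sigma_B=\sigma_{A\triangle B}\). Since \(\|v_T\sigma_T\|=2^{|T|}|v_T|\), Lemma~\ref{lem:polymer} applies in this algebra with \(r=2\). It gives \(\|\phi_T\|\le4^{|T|}\).

\medskip
\noindent\textit{Step 3: Row sums of the information matrix.}
The function \(\Xi_{T^c}(v\sigma)\) does not depend on the coordinates in \(T\). Hence
\[
\E_v[\phi_T\sigma_A]=2^{-N}\sum_\sigma\sigma_T\sigma_A\,\Xi_{T^c}(v\sigma)=\mathbf 1_{\{T\subseteq A\}}\,m_v(A\setminus T).
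\]
A set \(A\) has \(2^{|A|}\) subsets, and \(|m_v|\le1\). So \(\sum_T|\E_v[\phi_TF]|\le\|F\|\) for every \(F\). With Step~2,
\[
I_u=\sum_{T,T'}\Delta_T\Delta_{T'}\E_v[\phi_T\phi_{T'}]
\le\sum_T\Delta_T^2\sum_{T'}\bigl|\E_v[\phi_T\phi_{T'}]\bigr|
\le\sum_T4^{|T|}\Delta_T^2 .
\]
This proves~\eqref{eq:cube}.

\medskip
\noindent\textit{Conclusion.}
Take \(\beta=5\alpha/2\), so that \(2(e^\alpha-1)\le\beta\le1/(12L)\). Lemma~\ref{lem:bit}, \eqref{eq:bit} and~\eqref{eq:cube} give \(\Hel(KP,KQ)\le D_{5\alpha}/2\) for all \(K\in\M_\alpha\). The sum of the errors of any test is at least \(1-\Hel(KP,KQ)\). \qed

\subsection{Proof of Theorem~\ref{thm:int}}

Fix \(K\in\I_\alpha\) and a point \(x^0\). Dividing \(q_i(z,\cdot)\) by \(q_i(z,x_i^0)\), we may assume in~\eqref{eq:I} that \(\mu=K(\cdot\mid x^0)\) and \(q_i=1+G_i\). Here \(G_i(z,x_i^0)=0\) and \(|G_i|\le e^\alpha-1\le3\alpha/2\). For \(u\in\mathbb C\), define
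\[
v^u_T(z)=(1-u)\,\kappa^P_T\bigl(G(z,\cdot)\bigr)+u\,\kappa^Q_T\bigl(G(z,\cdot)\bigr),
\qquad p_u(z)=\Xi\bigl(v^u(z)\bigr).
\]
This is a polynomial in \(u\) with bounded coefficients. By~\eqref{eq:tilt}, \(p_0\) and \(p_1\) are the \(\mu\)-densities of \(KP\) and \(KQ\).

\medskip
\noindent\textit{Step 1: The path has total mass one.}
For all \(A\subseteq[N]\) and \(x\), we have \(\int\prod_{i\in A}q_i(z,x_i)\,\mu(dz)=1\). Indeed, this is the total mass of \(K\) at the input equal to \(x\) on \(A\) and to \(x^0\) elsewhere. By inclusion--exclusion,
\[
\int\prod_{i\in U}G_i(z,x_i)\,\mu(dz)=0\qquad\text{for all }U\ne\emptyset\text{ and all }x.
\]
Each term of \(p_u\) other than \(1\) is a linear combination of products of moments, under \(P\) or \(Q\), over disjoint sets with a nonempty union \(U\). Such a product is the integral of \(\prod_{i\in U}G_i(z,x_i)\) against a probability measure in \(x\). Fubini's theorem gives \(\int p_u\,d\mu=1\) for all \(u\).

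\medskip
\noindent\textit{Step 2: A pointwise bound on the curvature.}
Put \(d=d_{3\alpha}\). If \(d=0\), then \(p_0=p_1\), so assume \(d>0\). By multilinearity of cumulants, for \(u\in[0,1]\) and all \(i,z\),
\[
\sum_{T\ni i}2^{|T|}|v_T^u(z)|\le\sum_{k\ge1}(3\alpha L)^k\le\frac12,
\qquad
\sum_{T\ni i}2^{|T|}|v^1_T(z)-v^0_T(z)|\le d.
\]
Lemma~\ref{lem:polymer} thus applies with \(r=2\) for every complex \(u\) within distance \(1/(2d)\) of \([0,1]\). On this region, each ratio \(\Xi_{[i]}/\Xi_{[i-1]}\) lies within \(1/2\) of \(1\). The sum \(\ell_u(z)\) of their principal logarithms is holomorphic in \(u\), and is bounded by \(N\log2\). It equals \(\log p_u(z)\) for \(u\in[0,1]\). Cauchy's estimate gives \(|\partial_u^2\ell_u(z)|\le8Nd^2\log2\) on \([0,1]\).

\medskip
\noindent\textit{Conclusion.}
By Step~1, \(\int p_0\,\partial_u\ell_u|_{u=0}\,d\mu=0\). Taylor's formula then yields
\[
\KL(KP\|KQ)=\int p_0(\ell_0-\ell_1)\,d\mu\le4Nd^2\log2\le3Nd^2 .
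\]
This proves Theorem~\ref{thm:int}. \qed

\section{Proof of the upper bound}\label{sec:upper}

We now construct the test that completes the proof of Theorem~\ref{thm:main}. Fix \(g\in\mathcal G\), and use the mechanism \(K^{\alpha/3,g}\in\M_\alpha\). By~\eqref{eq:bit}, its output laws under \(P\) and \(Q\) are \(P_w\) and \(P_{w'}\), for small families \(w,w'\). Put \(\Delta=w'-w\) and \(\theta=1/16\), and define
\[
F=\sum_{T\ne\emptyset}\theta^{|T|}\Delta_TW_T^w,
\qquad
V=\sum_{T\ne\emptyset}\theta^{|T|}\Delta_T^2=\sum_{T\ne\emptyset}(\alpha/12)^{2|T|}\bigl(\kappa_T^P(g)-\kappa_T^Q(g)\bigr)^2 .
\]
We may assume \(V>0\). Smallness gives \(\sum_{T\ni i}2^{|T|}|\Delta_T|\le1/2\) for every \(i\).

\medskip
\noindent\textit{Step 1: A remainder bound.}
By Cauchy--Schwarz, \(s_\Delta(T)^2\le2^{|T|}\sum_{\emptyset\neq B\subseteq T}\Delta_B^2\). Therefore
\[
R:=\sum_T\theta^{|T|}|\Delta_T|\,s_\Delta(T)^2
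\le\sum_{B\ne\emptyset}\theta^{|B|}\Delta_B^2\sum_{T\supseteq B}2^{|T|}|\Delta_T|\le\frac V2 .
\]

\noindent\textit{Step 2: Means.}
By~\eqref{eq:wick} and~\eqref{eq:mom}, we have \(\E_wF=0\) and
\[
m:=\E_{w'}F=\sum_T\theta^{|T|}\Delta_T\,m_\Delta(T)\ge V-R\ge V/2 .
\]

\noindent\textit{Step 3: Variances.}
Since \(12\theta\le1\), Lemma~\ref{lem:wick} gives \(\Var_wF\le V\). Next, expand \(F\) in the polynomials \(W^{w'}_A\) using~\eqref{eq:wick}. For \(A\ne\emptyset\), the coefficient is \(\theta^{|A|}\Delta_A+r_A\), where
\[
r_A=\sum_{T\supsetneq A}\theta^{|T|}\Delta_T\,m_\Delta(T\setminus A).
\]
Cauchy--Schwarz, \eqref{eq:mom} and \(\sum_{T\supseteq A}|\Delta_T|\le1\) give \(r_A^2\le\sum_{T\supseteq A}\theta^{2|T|}|\Delta_T|\,s_\Delta(T)^2\). Since \(\sum_{A\subseteq T}12^{|A|}=13^{|T|}\le\theta^{-|T|}\), it follows that \(\sum_A12^{|A|}r_A^2\le R\). Lemma~\ref{lem:wick}, applied to \(w'\), yields \(\Var_{w'}F\le2V+2R\le3V\).

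\medskip
\noindent\textit{Conclusion.}
Decide for \(Q\) when \(F>V/4\). By Chebyshev's inequality, the two errors sum to at most \(4V/(V/4)^2=64/V\). For the Hellinger distance, apply Cauchy--Schwarz to \(m=\sum_\sigma(F-m/2)(P_{w'}-P_w)\). This gives
\[
m^2\le2\Hel^2(P_w,P_{w'})\bigl[\E_w(F-m/2)^2+\E_{w'}(F-m/2)^2\bigr]\le\Hel^2(P_w,P_{w'})\,(8V+m^2).
\]
As \(m\ge V/2\), we get \(\Hel^2(P_w,P_{w'})\ge V/(32+V)\). Optimizing over \(g\) completes the proof of Theorem~\ref{thm:main}. \qed

\appendix

\section{Proof of Theorem~\ref{thm:markov}}\label{app:markov}

Constants in this appendix depend only on \((C_0,\rho)\). Primes refer to \(J'\). Put \(\delta=\|J-J'\|_\square\) and \(\delta_1=\|\pi-\pi'\|_1\), so that \(\delta_1\le\delta\). We may assume \(\delta>0\).

\medskip
\noindent\textit{Step 1: Expansion over intervals.}
Let \(Rf=Mf-\pi[f]\). Then \(M^hf=\pi[f]+R^hf\) for \(h\ge1\). For \(h\ge0\), both \(R^h\) and its adjoint in \(L^2(\pi)\) have norm at most \(C_0\rho^h\) on bounded functions. For \(g\in\mathcal G\) and \(T=\{i_1<\dots<i_k\}\), consider the centered moment (see~\cite{SS})
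\[
b_T=\pi\bigl[g_{i_1}R^{i_2-i_1}g_{i_2}\cdots R^{i_k-i_{k-1}}g_{i_k}\bigr],
\]
where each operator acts on everything to its right. Expanding every power of \(M\) writes \(\E\prod_{i\in T}g_i(X_i)\) as a sum of products of the \(b\)'s, over the ways of cutting \(T\) into consecutive pieces. The smallest intervals containing these pieces are disjoint. Hence, in \(\mathcal A\) and for \(\lambda>0\),
\begin{equation}\label{eq:interval}
\E\prod_i\bigl(1+\lambda t_ig_i(X_i)\bigr)=\Xi(v),
\qquad
v_I=\sum_{T:\ [\min T,\max T]=I}\lambda^{|T|}b_T\,t_T,
\end{equation}
where \(v\) vanishes on sets that are not intervals.

\medskip
\noindent\textit{Step 2: Bounds on the weights.}
Let \(\ell=i_k-i_1+1\). Clearly \(|b_T|\le C_0^k\rho^{\ell-1}\). For bounded \(a\) and \(f\),
\[
\pi[a\,(R-R')f]=(J-J')[a\otimes f]+(\pi'-\pi)[a\,M'f]-\pi[a]\,(\pi-\pi')[f].
\]
This is at most \(3\delta\|a\|_\infty\|f\|_\infty\) in absolute value. In \(b_T\), replace the \(\ell-1\) factors \(R\) by \(R'\) one at a time, from right to left, and finally replace \(\pi\) by \(\pi'\). After taking adjoints of the factors on the left, each of the first \(\ell-1\) differences has the displayed form, with \(\|a\|_\infty\|f\|_\infty\le C_0^k\rho^{\ell-2}\). The last one is at most \(\delta C_0^k\rho^{\ell-1}\). Thus \(|b_T-b_T'|\le3\delta\ell\,C_0^k\rho^{\ell-2}\).

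Summing over \(T\), for an interval \(I\) of size \(\ell\),
\[
\|v_I\|\le\lambda C_0\bigl(\rho(1+\lambda C_0)\bigr)^{\ell-1},
\qquad
\|v_I-v_I'\|\le\frac{3\delta\ell}{\rho}\,\lambda C_0\bigl(\rho(1+\lambda C_0)\bigr)^{\ell-1}.
\]
Let \(r=2\wedge\rho^{-1/2}\), so that \(r\rho<1\). At most \(\ell\) intervals of size \(\ell\) contain a given \(i\). We can therefore fix \(\lambda=\lambda(C_0,\rho)\in(0,1]\) such that, for all \(i\),
\[
\sum_{I\ni i}r^{|I|}\bigl(\|v_I\|\vee\|v_I'\|\bigr)\le\frac{r-1}2,
\qquad
\sum_{I\ni i}r^{|I|}\|v_I-v_I'\|\le C\delta.
\]

\noindent\textit{Step 3: Return to cumulants.}
Fix \(i\). Let \(v^u=v+u(v'-v)\), and let \(\tilde v^u\) be obtained from it by setting \(t_i=0\). Both satisfy Lemma~\ref{lem:polymer} for complex \(u\) within distance \((r-1)/(2C\delta)\) of \([0,1]\). On this region,
\[
\Theta(u):=\frac{\Xi(v^u)}{\Xi(\tilde v^u)}-1=\sum_{I\ni i}(v^u_I-\tilde v^u_I)\frac{\Xi_{I^c}(\tilde v^u)}{\Xi(\tilde v^u)}
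\]
is holomorphic, and its norm is at most \(\sum_{I\ni i}r^{|I|}\|v_I^u\|\le1\).

Products over overlapping sets vanish in \(\mathcal A\). So the left side of~\eqref{eq:interval} also equals \(\prod_T(1+\lambda^{|T|}\kappa_T(g)t_T)\), and
\[
\Theta(0)=\sum_{T\ni i}\lambda^{|T|}\kappa_T(g)\,t_T .
\]
The same holds for \(\Theta(1)\) with the cumulants of \(P_{J'}\). The bound \(\|\Theta\|\le1\) shows that both chains lie in \(\W(1/\lambda)\). Cauchy's estimate gives \(\|\Theta(1)-\Theta(0)\|\lesssim\delta\), that is, \(d_\lambda\lesssim\delta\).

\medskip
\noindent\textit{Step 4: Proof of (i).}
Take \(\alpha_0=\lambda/30\). Separating the singletons gives
\[
d_{3\alpha}\le3\alpha\delta_1+(3\alpha/\lambda)^2d_\lambda\lesssim\|J-J'\|_\alpha .
\]
By Theorem~\ref{thm:int}, \(\KL(KP_J\|KP_{J'})\lesssim N\|J-J'\|_\alpha^2\) for all \(K\in\I_\alpha\). Conversely, using the same function at all times gives \(D_\alpha\ge\sqrt N\alpha\delta_1\). Alternating two functions \(f_1,f_2\) gives \(D_\alpha\ge\lfloor N/2\rfloor^{1/2}\alpha^2(\delta-2\delta_1)\). Hence \(D_{\alpha/12}\gtrsim\sqrt N\|J-J'\|_\alpha\), and Theorem~\ref{thm:main} completes the proof of (i).

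\medskip
\noindent\textit{Step 5: Proof of (ii).}
Let \(\Omega^2\) denote the right-hand side. If \(\|J-J'\|_\alpha\le N^{-1/2}\), then \(J\) and \(J+c(J'-J)\) have privatized KL divergence at most \(1/2\), for a small constant \(c\). Le Cam's two-point method gives the lower bound.

For the upper bound we use convex duality, as in~\cite{JN,RS}. Let \(\Psi\) be the convex hull of the functions \(\alpha f_0(x)+\alpha^2f_1(x)f_2(y)\) with \(|f_j|\le1\). Then \(\|J-J'\|_\alpha=\sup_{\psi\in\Psi}(J-J')[\psi]\). Convexity of \(\mathcal C\) gives \(\theta(J)-\theta(J')\le\Omega(1+\sqrt N\|J-J'\|_\alpha)\). Equivalently,
\[
\sup_{J,J'\in\mathcal C}\ \inf_{\psi\in\Psi}\ \bigl\{\theta(J)-\theta(J')-\Omega\sqrt N\,(J-J')[\psi]\bigr\}\le\Omega .
\]
Fix \(\varepsilon>0\), and take a finite \(\varepsilon\)-net of \(\mathcal C\) for the distance \(|\theta(J)-\theta(J')|+\Omega\sqrt N\|J-J'\|_\alpha\). Apply the minimax theorem with \(J,J'\) in the convex hull of this net. We obtain \(\psi\in\Psi\) such that \(J\mapsto\theta(J)-\Omega\sqrt N\,J[\psi]\) has oscillation at most \(\Omega+3\varepsilon\) on \(\mathcal C\). Let \(c_0\) be one of its values.

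For each \(j\le N/2\), publicly draw \((f_0,f_1,f_2)\) from the finite mixture that defines \(\psi\). Holder \(2j-1\) releases two signs \(\sigma^0,\sigma^1\) with means \(\frac\alpha6f_0(X_{2j-1})\) and \(\frac\alpha6f_1(X_{2j-1})\). Holder \(2j\) releases a sign \(\sigma^2\) with mean \(\frac\alpha6f_2(X_{2j})\). This mechanism is \(\alpha\)-LDP. The variables \(U_j=6\sigma^0+36\sigma^1\sigma^2\) are bounded and independent given \(X\), with conditional means \(\psi(X_{2j-1},X_{2j})\). Their covariances thus decay geometrically, so their average \(\bar U\) has mean \(J[\psi]\) and variance \(O(1/N)\). The estimator \(c_0+\Omega\sqrt N\,\bar U\) has risk at most \((\Omega+3\varepsilon)^2+C\Omega^2\). \qed

\section{A sparse link model and the proof of Proposition~\ref{prop:sep}}\label{app:link}

Fix \(H\ge1\), \(\omega\in\{-1,0,1\}^H\) and \(0<\eta\le1/(100H)\). For all \(t\in\mathbb Z\) and \(h\in[H]\), join \(t\) and \(t+h\) by an edge. Independently, each edge is \emph{open} with probability \(\eta\). A closed edge carries the value \(0\) at both ends. An open edge of length \(h\) carries a uniform sign at each end, and the two signs have correlation \(\omega_h\). Let \(X_t\) be a fixed function of the \(2H\) values at \(t\).

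\begin{lemma}\label{lem:link}
This process belongs to \(\W(1)\). Moreover, \(|\kappa_T(g)|\le16|T|\eta\) for \(|T|\ge2\) and \(g\in\mathcal G\).
\end{lemma}

\begin{proof}
The two values on an edge \(e\) have law \(\nu\otimes\nu+\Lambda_e\), where \(\nu\) is their common marginal. The signed measure \(\Lambda_e\) has zero marginals, and \(\|\Lambda_e\|_1\le4\eta\). Expand \(\E\prod_{t\in T}g_t(X_t)\) according to the set \(E\) of edges on which \(\Lambda_e\) is used. A term vanishes unless all edges of \(E\) have both ends in \(T\), and it then factorizes over the components of the graph \((T,E)\). So \(\kappa_T(g)\) is the sum of the terms with \((T,E)\) connected. Each is bounded by the weight \((4\eta)^{|E|}\).

A connected set of \(m\ge1\) edges through a given vertex can be encoded by a breadth-first search, which marks \(m\) among \(2H(m+1)\) slots. There are thus at most \(\binom{2H(m+1)}m\le(4eH)^m\) such sets. Their total weight over all \(m\ge1\) is at most \(\sum_m(16eH\eta)^m\le1\), which proves the first claim.

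For the second, fix \(i\in T\). A connected \(E\) contains an edge \(\{i,j\}\) with \(j\in T\). Removing it leaves two connected, possibly empty, edge sets through \(i\) and \(j\). The total weight is at most \(|T|\cdot4\eta\cdot2\cdot2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Take \(H=\lceil\alpha^{-4}\rceil\) and \(\eta=1/(100H)\), and let \(X_t\) be the vector of all \(2H\) values at \(t\). Let \(P\) correspond to \(\omega\equiv0\) and \(Q\) to \(\omega\equiv1\). The one-dimensional marginals agree. By Lemma~\ref{lem:link}, the cumulant differences of order \(k\) are at most \(32k\eta\), and their absolute values sum to at most \(2N\). Hence
\[
D_{5\alpha}^2\le\sum_{k\ge2}(5\alpha)^{2k}\,64k\eta N\lesssim N\alpha^8,
\]
and Theorem~\ref{thm:main} gives the non-interactive bound.

We now describe the sequential mechanism. If exactly one open edge joins \(t\) to a later time, let \(A_t\) be its value at \(t\). If exactly one open edge joins \(t\) to an earlier time \(r(t)\), and \(r(t)\ge1\), let \(A_t'\) be its value at \(t\). In the other cases these variables are \(0\). With \(\beta=\alpha/6\), holder \(t\) releases a sign \(\sigma_t\) with mean \(\beta A_t\), and a sign \(\sigma_t'\) with mean \(\beta A_t'\sigma_{r(t)}\). This is \(\alpha\)-LDP.

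Let \(S=\sum_t\sigma'_t\). Under \(P\), \(\E S=0\). Under \(Q\), all summands have nonnegative mean, and for \(t>H\) the mean is \(\beta^2H\eta(1-\eta)^{2H-2}\gtrsim\alpha^2\). So \(\E S\gtrsim N\alpha^2\) when \(N\ge2H\).

To bound the variance, generate the signs from \(2N\) independent uniform variables. Let \(O_r\) be the number of open edges from \(r\) to later times, so that \(\E O_r^2\le1\). Resampling a uniform variable of holder \(r\) changes at most \(1+O_r\) summands. At most \(2NH\) edges are relevant. Resampling an edge \((r,t)\) has no effect unless it is open before or after, which has probability at most \(2\eta\). It then changes at most \(\sigma'_t\) and one summand for each other open edge from \(r\). The Efron--Stein inequality gives \(\Var S\lesssim N\) under both laws. By Chebyshev's inequality, \(N\ge C\alpha^{-4}\) observations suffice.
\end{proof}

\section{Proof of Theorem~\ref{thm:spec}}\label{app:spec}

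We use two standard facts for \(s>1/2\): \(\sum_j|a_j|\lesssim\|a\|_{(s)}\), and \(\|a*b\|_{(s)}\le A_s\|a\|_{(s)}\|b\|_{(s)}\) for some \(A_s\ge1\).

\subsection{Upper bounds}

Let \(U,V\) be square-integrable functions of an i.i.d.\ sequence, and let \(\mathcal F_j\) be generated by its terms up to index \(j\). The martingale differences of \(U\) are \(\E[U-U^{(j)}\mid\mathcal F_j]\); see~\cite{Wu}. Orthogonality and H\"older's inequality give, for conjugate exponents \(q,q'\),
\begin{equation}\label{eq:cov}
|\Cov(U,V)|\le\sum_j\|U-U^{(j)}\|_{L^{q'}}\|V-V^{(j)}\|_{L^q}.
\end{equation}
The same decomposition shows that \(\|X_0\|_{L^p}\le\sum_j\delta_j\lesssim1\) on \(\mathcal S(s,p)\).

\medskip
\noindent\textit{Step 1: Stochastic error.}
Let \(\gamma_\tau\) be the autocovariance of \((\psi_\tau(X_t))\). We claim that, on both classes,
\begin{equation}\label{eq:var}
\E\bigl(\hat\gamma_\tau(h)-\gamma_\tau(h)\bigr)^2\lesssim\tau^4/n,\qquad0\le h\le N/2 .
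\end{equation}
Squaring is \(2\tau\)-Lipschitz on \([-\tau,\tau]\). It therefore suffices to show that \(\Var\sum_tY_t\lesssim N\tau^2/\alpha^2\) and \(\Var\sum_tY_tY_{t+h}\lesssim N\tau^4/\alpha^4\). Note that \(\psi_\tau\) is \(1\)-Lipschitz and bounded by \(\tau\), and that \(\|R_t\|_{L^4}\lesssim\tau/\alpha\).

On \(\mathcal S(s,p)\), view \(Y\) as a function of the i.i.d.\ pairs \((\xi_j,R_j)\). Resampling the \(j\)-th pair changes \(Y_0Y_h\) in \(L^2\) by at most a constant times \((\tau/\alpha)(\delta_j+\delta_{j-h})+(\tau/\alpha)^2\mathbf 1_{\{j\in\{0,h\}\}}\). These bounds sum to \(O(\tau^2/\alpha^2)\), so~\eqref{eq:cov} with \(q=2\) gives the bound for the products. For \(Y_0\) itself, the corresponding sum is \(O(\tau/\alpha)\).

On \(\mathcal B(s,L)\), the pairs \((t,t')\) for which \(\{t,t+h\}\) meets \(\{t',t'+h\}\) contribute \(O(N\tau^4/\alpha^4)\). For the other pairs, the noise drops out of the covariance, which equals \(\tau^4\Cov(u_tu_{t+h},u_{t'}u_{t'+h})\) with \(u_t=\psi_\tau(X_t)/\tau\). For \(h\ge1\), this covariance is a sum of products of cumulants, over the partitions of the four indices in which some block meets both pairs. By~\eqref{eq:W}, the cumulant of that block is summable over \(t'\), and the other factors are bounded. For \(h=0\) and for \(\sum_tY_t\), apply~\eqref{eq:W} with \(k=2\) to \(u_t^2\) and to \(u_t\). This proves~\eqref{eq:var}.

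The cutoffs chosen below satisfy \(H-1<\sqrt N\). Hence~\eqref{eq:var} applies to all lags in~\eqref{eq:est}.

\medskip
\noindent\textit{Step 2: The class \(\mathcal S(s,p)\).}
Let \(c_h=\sum_j\delta_j\delta_{j-h}\). Then \(\|c\|_{(s)}\lesssim1\), and \(|\gamma(h)|\le c_h\) by~\eqref{eq:cov}. The function \(\bar\psi(x)=x-\psi_\tau(x)\) is \(2\)-Lipschitz and vanishes on \([-\tau,\tau]\). By the inequalities of H\"older and Markov,
\[
\|\bar\psi(X_0)-\bar\psi(X_0^{(j)})\|_{L^{p/(p-1)}}\le2\delta_j\bigl(2\,\mathbb P(|X_0|>\tau)\bigr)^{1-2/p}\lesssim\delta_j\tau^{2-p}.
\]
Since \(\gamma(h)-\gamma_\tau(h)=\Cov(\bar\psi(X_0),X_h)+\Cov(\psi_\tau(X_0),\bar\psi(X_h))\), inequality~\eqref{eq:cov} gives \(|\gamma(h)-\gamma_\tau(h)|\lesssim\tau^{2-p}c_h\).

Let \(\tau_h\) be the least power of two that is at least \((H/(1+h))^{s/(p-2)}\), and put \(\nu=4s/(p-2)\). By Parseval's identity, for \(\nu\ne1\),
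\[
\E\|\hat f-f\|^2_{L^2}\lesssim\sum_{h=0}^{H-1}\Bigl(\frac{\tau_h^4}n+\tau_h^{4-2p}c_h^2\Bigr)+\sum_{h\ge H}c_h^2
\lesssim\frac{H^{1\vee\nu}}n+H^{-2s}.
\]
Take \(H=\lceil n^{1/(2s+(1\vee\nu))}\rceil\). This gives (i), because \(\nu<1\) exactly when \(p>4s+2\), and \(2s/(2s+\nu)=(p-2)/p\).

\medskip
\noindent\textit{Step 3: The class \(\mathcal B(s,L)\).}
Here \(|\bar\psi(x)|\le|x|\mathbf 1_{\{|x|>\tau\}}\) gives \(\|\bar\psi(X_0)\|_{L^2}\lesssim e^{-\tau^2/4}\). Hence \(|\gamma(h)-\gamma_\tau(h)|^2\lesssim e^{-\tau^2/2}\). At all lags, take the least power of two with \(\tau^2\ge2\log(en)\). The risk is then at most a constant times \(H\log^2(en)/n+H^{-2s}\). We obtain (ii) with
\begin{equation}\label{eq:H}
H=\bigl\lceil(n/\log^2(en))^{1/(2s+1)}\bigr\rceil .
\end{equation}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lag}
Let \(U,U'\) be random vectors with the same one-dimensional marginals. Suppose that, after a common reordering, both are \(1\)-dependent, and that the laws of any \(k\) consecutive coordinates differ by at most \(k\varepsilon\) in \(\|\cdot\|_1\). Let \(V\) be independent of them. Let \(P,Q\) be the laws of \((\varphi_t(U_t,V))_{t\le N}\) and \((\varphi_t(U'_t,V))_{t\le N}\), for measurable \(\varphi_t\). Then \(\KL(KP\|KQ)\lesssim N\alpha^4\varepsilon^2\) for all \(\alpha\le1/90\) and \(K\in\I_\alpha\).
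\end{lemma}

\begin{proof}
For fixed \(V\), the mechanism acts on \(U\) through a kernel of the form~\eqref{eq:I}. By convexity of the KL divergence, we may therefore assume that \(P,Q\) are the laws of the reordered \(U,U'\). By \(1\)-dependence, \(\kappa_T=0\) unless \(T\) is an interval. Inverting the moment formula on an interval \(I\) of size \(k\) gives
\[
\kappa_I(g)=\sum(-1)^{m-1}\prod_{j=1}^m\E\prod_{i\in I_j}g_i(U_i),
\]
summed over the \(2^{k-1}\) partitions of \(I\) into intervals \(I_1,\dots,I_m\). Thus \(|\kappa_I|\le2^{k-1}\) and \(|\kappa_I^P-\kappa_I^Q|\le2^{k-1}k\varepsilon\). It follows that \(P,Q\in\W(3)\), and that \(d_{3\alpha}\le\sum_{k\ge2}(3\alpha)^kk^22^{k-1}\varepsilon\lesssim\alpha^2\varepsilon\). Theorem~\ref{thm:int} concludes.
\end{proof}

Assume first that \(\alpha\le1/90\). We build families indexed by \(\omega\in\{-1,1\}^H\), with \(\gamma_\omega(h)=a\omega_h\) for \(h\in[H]\). If neighboring vertices have privatized KL divergence at most \(1/2\), then Assouad's lemma~\cite[Theorem~2.12]{Tsy} gives \(\mathcal R\gtrsim Ha^2\). When two vertices differ at lag \(h\), we apply Lemma~\ref{lem:lag} after listing the indices by residue classes modulo \(h\). Below, \(c>0\) is a sufficiently small constant.

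\medskip
\noindent\textit{The rate \(n^{-2s/(2s+1)}\).}
We use the Gaussian hypercube of~\cite{IR}. Let \(H=\lceil n^{1/(2s+1)}\rceil\), \(\varepsilon=cH^{-s-1/2}\), and \(2\pi f_\omega=1+2\varepsilon\sum_{h\le H}\omega_h\cos(h\,\cdot)\). The Fourier coefficients of \(2\pi f_\omega-1\) have norm \(\|\cdot\|_{(s)}\) at most \(1/(2A_s)\). By the binomial series, those of \(\sqrt{2\pi f_\omega}\) have norm at most \(2\). They form a filter for the process, so a fixed multiple of it lies in \(\mathcal S(s,p)\).

Write the process as \(U+V\), with independent Gaussian summands. Here \(U\) has variance \(1/2\), covariance \(\omega_h\varepsilon\) at lag \(h\), and no other correlation. The law of \(V\) does not depend on \(\omega_h\). This is possible since \(\varepsilon H\le1/4\). On \(k\) coordinates, the two laws of \(U\) have KL divergence \(O(k\varepsilon^2)\). Pinsker's inequality and Lemma~\ref{lem:lag} bound the privatized divergence by \(Cn\varepsilon^2\le1/2\). Hence \(\mathcal R\gtrsim H\varepsilon^2\gtrsim n^{-2s/(2s+1)}\).

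\medskip
\noindent\textit{The rate \(n^{-(p-2)/p}\).}
Let the \(\zeta_t\) be i.i.d.\ and symmetric on \(\{-1,0,1\}\), with \(\mathbb P(\zeta_t\ne0)=\eta=cn^{-1/2}\). The linear processes \(X_t=\tau(\zeta_t\pm\zeta_{t-1})\), with \(\tau=c\eta^{-1/p}\), lie in \(\mathcal S(s,p)\) and have the same marginals. Any \(k\) coordinates all vanish with probability at least \(1-2k\eta\), so Lemma~\ref{lem:lag} applies with \(\varepsilon=4\eta\). Since \(\gamma(1)=\pm\tau^2\eta\), we get \(\mathcal R\gtrsim\eta^{2-4/p}\asymp n^{-(p-2)/p}\).

\medskip
\noindent\textit{The class \(\mathcal B(s,L)\).}
Use the model of Appendix~\ref{app:link}, with \(H\) as in~\eqref{eq:H} and \(\eta=cn^{-1/2}\). Put \(\varsigma=\frac12-\frac1{2s+1}>0\) and \(\tau^2=\varsigma\log(en)\). Then \(H\eta\le2cn^{-\varsigma}\) and \(2H\eta e^{\tau^2}\le7c\). Let \(X_t\) be \(\tau\) times the sign of the sum of the values at \(t\), with \(\sgn0=0\). This process lies in \(\W(1)\). Since \(\mathbb P(X_0\ne0)\le2H\eta\), we have \(\E e^{X_0^2}\le2\) and \(\gamma(0)\le7c\).

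The variables \(X_0\) and \(X_h\) share one edge for \(h\in[H]\), and none for \(h>H\). So \(\gamma(h)=\omega_h\tau^2\eta b_H^2\) for \(h\in[H]\), where \(b_H=\E\sgn(1+S)\) and \(S\) is the sum of the \(2H-1\) other values at a vertex. We have \(1\ge b_H\ge1-4H\eta\ge1/2\). Also \(H^{2s+1}\tau^4\eta^2\lesssim c^2\), so \(\|\gamma\|_{(s)}\le1\).

Apply Lemma~\ref{lem:lag} with \(\varepsilon=4\eta\). Take for \(U_t\) the sum of the values at \(t\) on edges of length \(h\), and for \(V\) all other edges. The divergence is at most \(Cn\eta^2\le1/2\). Hence \(\mathcal R\gtrsim H\tau^4\eta^2\), which is the rate in (ii).

\medskip
\noindent\textit{The range \(1/90<\alpha\le1\).}
In each family, replace \(X_t\) by \(B_tX_t\), with independent Bernoulli variables \(B_t\) of mean \(\vartheta=1/180\). This multiplies the covariances at nonzero lags by \(\vartheta^2\). It preserves \(\mathcal B(s,L)\), because in~\eqref{eq:W} it only replaces \(g_t\) by \(\vartheta g_t+(1-\vartheta)g_t(0)\). It preserves \(\mathcal S(s,p)\) up to a fixed rescaling, because only \(\delta_0\) can increase, to at most \(2\|X_0\|_{L^p}\). A mechanism in \(\I_\alpha\) for the new data acts on \(X\) through the factors \(\vartheta q_t(z,x)+(1-\vartheta)q_t(z,0)\). Their ratios are at most \(1+\vartheta(e^\alpha-1)\le e^{\alpha/90}\), so the divergence bounds above apply. \qed

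\section{Proofs of Proposition~\ref{prop:gauss} and Corollary~\ref{cor:point}}\label{app:gauss}

We use the following standard consequence of the forest formula of Brydges and Kennedy~\cite{BK,AR}. Let \(V\) be a centered Gaussian vector with covariance \(\Gamma\). Let the \(u_i\) be bounded smooth functions with bounded derivatives of all orders. For \(|T|\ge2\), the joint cumulant \(\kappa_T(u)\) of \((u_i(V_i))_{i\in T}\) satisfies
\begin{equation}\label{eq:tree}
|\kappa_T(u)|\le\sum_{\text{trees on }T}\ \prod_{\text{edges }\{i,j\}}|\Gamma_{ij}|\ \prod_{i\in T}\|u_i^{(\deg i)}\|_\infty .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Write \(X=V+\sqrt a\,\xi\), where \(\xi\) is standard Gaussian and \(V\) is independent of it, with covariance \(\Gamma=\Sigma-aI\). The cumulants of the \(g_i(X_i)\) at distinct indices are those of \(\tilde g_i(V_i)\), where \(\tilde g_i(v)=\E g_i(v+\sqrt a\,\xi_i)\). Differentiating the Gaussian density produces Hermite polynomials, and gives \(\|\tilde g_i^{(d)}\|_\infty\le\sqrt{d!}\,a^{-d/2}\). So both \(\tilde g_i\) and \(\sqrt a\,\tilde g_i'\) satisfy
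\[
\|u^{(d)}\|_\infty\le\sqrt{d!}\,(2/a)^{d/2},\qquad d\ge0 .
\]
There are \((k-2)!/\prod_j(d_j-1)!\) trees on \([k]\) with degrees \(d_1,\dots,d_k\), and \(\sum_{d\ge1}\sqrt{d!}/(d-1)!\le6\). Sum~\eqref{eq:tree} over the vertices other than \(i\), starting from the leaves. For any tuple \(u\) of functions as above and \(k\geq2\), we obtain
\begin{equation}\label{eq:gW}
\sum_{T\ni i,\,|T|=k}|\kappa_T(u)|\le\frac{(k-2)!}{(k-1)!}\Bigl(\frac{2b}a\Bigr)^{k-1}6^k\le L^k .
\end{equation}
The bound \(L^k\) is trivial for \(k=1\). This proves membership in \(\W(L)\), along the whole segment from \(\Sigma\) to \(\Sigma'\).

Let a dot denote differentiation along this segment, so that \(\dot\Gamma=\Sigma'-\Sigma\) has zero diagonal. Let \(\tilde g^{ij}\) be the tuple \(\tilde g\) with its \(i\)-th and \(j\)-th entries differentiated. By Gaussian interpolation, the derivative of \(\E\prod_{l\in T}\tilde g_l(V_l)\) is \(\sum_{\{i,j\}\subseteq T}\dot\Gamma_{ij}\,\E\prod_{l\in T}\tilde g^{ij}_l(V_l)\). Expand both sides in cumulants, and group the partitions on the right by the union of the blocks containing \(i\) or \(j\). Induction on \(|T|\) gives
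\[
\dot\kappa_T=\sum_{\{i,j\}\subseteq T}\dot\Gamma_{ij}\,\chi^{ij}_T,
\qquad
\chi_T^{ij}=\kappa_T(\tilde g^{ij})+\sum_{i\in A\subseteq T\setminus\{j\}}\kappa_A(\tilde g^{ij})\,\kappa_{T\setminus A}(\tilde g^{ij}).
\]
By~\eqref{eq:gW}, the sum of \(|\chi_T^{ij}|\) over the sets \(T\supseteq\{i,j\}\) of size \(k\) is at most \(kL^k/a\). Cauchy--Schwarz then yields
\[
\sum_T\alpha^{2|T|}\dot\kappa_T^2\le\sum_{i<j}\dot\Gamma_{ij}^2\sum_{k\ge2}k^2\alpha^{2k}(kL^k/a)^2\lesssim\alpha^4\|\Sigma-\Sigma'\|_F^2 .
\]
Integrating along the segment proves the upper bound on \(D_\alpha\). For the lower bound, take \(g_i=\sgn\). Then \(\kappa^P_{\{i,j\}}(g)=\frac2\pi\arcsin\Sigma_{ij}\), and the derivative of \(\arcsin\) is at least \(1\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
Let \(n=N\alpha^4\), \(H=2\lceil n^{1/(2s)}\rceil\) and \(\varepsilon=cH^{-s-1/2}\). Compare white noise with the unit-variance Gaussian process having \(\gamma(h)=\varepsilon\cos(h\lambda_0)\) for \(1\le|h|\le H\), and \(\gamma(h)=0\) beyond. For small \(c\), both belong to the class and satisfy Proposition~\ref{prop:gauss} with \((a,b)=(\frac12,\frac32)\). Hence \(D_{5\alpha}^2\lesssim nH\varepsilon^2\le c^2\), and Theorem~\ref{thm:main} gives \(\mathcal T_\alpha\ge1/2\).

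The two values of \(f(\lambda_0)\) differ by \(\frac\varepsilon\pi\sum_{h=1}^H\cos^2(h\lambda_0)\). This is at least a constant times \(\varepsilon H\), because \(\cos^2x+\cos^22x\ge7/16\). Le Cam's two-point method gives a risk of order at least \(H^{1-2s}\asymp n^{-(2s-1)/(2s)}\).
\end{proof}

\end{document}
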